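\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\T}{\mathbb{T}}
\begin{document}

\begin{center}
{\Large Integrable magnetic geodesic flows on the 2-torus:\\
a short proof via the dispersionless Toda equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip

\begin{quote}
\noindent{\sc Abstract. } Agapov, Bialy and Mironov proved that a
Liouville metric on the 2-torus can be deformed to a non-Liouville
metric with a non-zero magnetic field, in such a way that the flow
keeps a quadratic integral on one energy level. We give a short proof
of this theorem. The conformal factor evolves by the scalar equation
$\Lambda_{tt}=\Delta\log\Lambda$, and the magnetic field is
$\frac12\Lambda_t$. One commutator shows that the Liouville integral
is transported to an integral of the deformed flow, and a triangular
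recursion for its Fourier coefficients shows that the degree is
preserved.
\end{quote}

\section{\large Introduction and main results}

A metric $ds^2=\Lambda(x,y)(dx^2+dy^2)$ and a magnetic form
$\Omega(x,y)\,dx\wedge dy$ on the torus
$\T^2=\mathbb{R}^2/\mathbb{Z}^2$ define the magnetic geodesic flow
\begin{equation}\label{flow}
\dot x=H_{p_1},\quad \dot y=H_{p_2},\quad
\dot p_1=-H_x+\Omega H_{p_2},\quad \dot p_2=-H_y-\Omega H_{p_1},
\end{equation}
where $H=(p_1^2+p_2^2)/(2\Lambda)$. We are interested in its first
integrals which are polynomial in the momenta $p_1,p_2$.

For $\Omega=0$ the classical example is
$\Lambda=\Lambda_1(x)+\Lambda_2(y)$, with the integral
\begin{equation}\label{F0}
F_0=\frac{\Lambda_2\,p_1^2-\Lambda_1\,p_2^2}{\Lambda_1+\Lambda_2}.
\end{equation}
A metric on the torus is called Liouville if it has this form in some
coordinates on the covering plane.

For $\Omega\not\equiv0$ the dynamics depends on the energy, and a
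polynomial integral on all energy levels is very restrictive. If the
integral is quadratic \cite{ABM,T}, or of any degree with analytic
coefficients \cite{AV}, then $\Lambda$ and $\Omega$ are functions of
one variable. A single level leaves more freedom. There the
coefficients of the integral obey a semi-Hamiltonian quasi-linear
system \cite{BM}. An explicit finite-parameter family with quadratic
integrals comes from \cite{DGRW}; see \cite{T} for a survey. Examples
depending on functional parameters are given by the main theorem of
Agapov, Bialy and Mironov \cite{ABM}, which we prove in the following
form.

\begin{theorem}
Let $\Lambda_0=\Lambda_1(x)+\Lambda_2(y)$ be positive and real
analytic on $\T^2$. There are real analytic functions
$\Lambda(x,y,t)>0$ and $\Omega(x,y,t)$ on
$\T^2\times(-\varepsilon,\varepsilon)$, equal to $\Lambda_0$ and $0$
at $t=0$, such that for every $t\ne0$:

\smallskip
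{\rm (a)} on the level $\{H=\frac12\}$ the flow \eqref{flow} has a
first integral
$$
F=\tfrac12(p_1^2-p_2^2)+b_1p_1+b_2p_2+b_0,
$$
whose coefficients $b_j(x,y,t)$ are real analytic;

\smallskip
{\rm (b)} the magnetic field is not identically zero, and the metric
is not Liouville.
\end{theorem}

Every smooth $\Lambda_1(x)+\Lambda_2(y)$ is a $C^\infty$ limit of
analytic ones, so such examples also exist arbitrarily close to it.

The strategy of taking the Liouville metric as the Cauchy datum of an
analytic evolution is due to \cite{ABM}. The evolution used there is a
$4\times4$ quasi-linear system for the metric and the coefficients of
$F$ together. The main work is to show that it respects the four
equations which express $\dot F=0$. For this one computes a further
nonlinear system for the four errors, and proves uniqueness for it
although its coefficients are singular at $t=0$.

We use a different deformation, which does not involve $F$ at all:
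\begin{equation}\label{toda}
\Lambda_{tt}=\Delta\log\Lambda,\qquad \Omega=\tfrac12\Lambda_t,
\qquad \Delta=\partial_x^2+\partial_y^2 .
\end{equation}
Under \eqref{toda}, a magnetic geodesic which moves along its normal
with unit speed remains a magnetic geodesic. So a first integral is
carried along by an ordinary differential equation, and it only
remains to see that its degree does not grow. None of the three
systems just mentioned is needed. The only existence result for PDEs
that we use is the Cauchy--Kowalevskaya theorem for the scalar
equation \eqref{toda}.

Section 2 describes the origin of the ingredients. Section 3 contains
the whole proof of Theorem 1. Section 4 adds two properties of the
examples.

\section{\large The dispersionless Toda equation}

The equation for $\Lambda$ in \eqref{toda} is the Lorentzian form of
the dispersionless, or $SU(\infty)$, Toda equation, also named after
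Boyer and Finley \cite{BF}. Ward \cite{W} showed that its solutions
define Einstein--Weyl spaces. As an evolution of metrics on a surface
it is known as the hyperbolic geometric flow \cite{KLX}. Its Lax
representation is well known, see \cite{TT} and
\cite[Section 2.2]{DFK}. Lemma 1 below is this representation, written
in the standard frame of the unit circle bundle. The point for us is
that one vector field of the Lax pair can be taken to be the generator
of a magnetic geodesic flow, with the direction of the velocity as the
spectral parameter.

The use of operators which shift the Fourier modes on the circle
bundle goes back to Guillemin and Kazhdan \cite{GK}. An analogy
between polynomial integrals of geodesic flows and stationary
dispersionless equations was pointed out by Taimanov \cite{T}. For
constant curvature and constant magnetic fields, Bohr and Paternain
\cite{BP} observe that the displacement along the normal relates Zoll
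flows with different field strengths. None of these results is assumed
below.

\section{\large The proof of the theorem}

Write $\Lambda=e^{2u}$, and identify the level $\{H=\frac12\}$ with a
3-torus $\T^3$ with coordinates $(x,y,\varphi)$ by
$p_1+ip_2=e^{u+i\varphi}$. Polynomials in momenta of degree at most
$n$ then become exactly the trigonometric polynomials in $\varphi$ of
degree at most $n$. The standard frame on $\T^3$ is
\begin{align*}
X&=e^{-u}\bigl(\cos\varphi\,\partial_x+\sin\varphi\,\partial_y
   +(u_y\cos\varphi-u_x\sin\varphi)\,\partial_\varphi\bigr),\\
Y&=e^{-u}\bigl(-\sin\varphi\,\partial_x+\cos\varphi\,\partial_y
   -(u_x\cos\varphi+u_y\sin\varphi)\,\partial_\varphi\bigr),\\
V&=\partial_\varphi ,
\end{align*}
and the flow \eqref{flow} is generated by $X-(\Omega/\Lambda)V$. If
$u$ also depends on a parameter $t$, then
\begin{equation}\label{frame}
[Y,V]=X,\qquad [Y,X]=e^{-2u}(\Delta u)V,\qquad
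[\partial_t,X]=-u_tX+Y(u_t)V.
\end{equation}
The first two identities are the usual structure equations of a
surface with Gaussian curvature $-e^{-2u}\Delta u$. The third comes
from differentiating the coefficients of $X$ in $t$.

Let $\Lambda$ solve the Cauchy problem
\begin{equation}\label{cauchy}
\Lambda_{tt}=\Delta\log\Lambda,\qquad
\Lambda|_{t=0}=\Lambda_0,\qquad \Lambda_t|_{t=0}=0 .
\end{equation}
The Cauchy--Kowalevskaya theorem gives a unique analytic solution near
each point of $\T^2\times\{0\}$. By uniqueness and compactness these
solutions glue to a positive analytic solution on some
$\T^2\times(-\varepsilon,\varepsilon)$. Put
$\Omega=\frac12\Lambda_t=\Lambda u_t$, and define on
$\T^3\times(-\varepsilon,\varepsilon)$ the vector fields
$$
L=X-u_tV,\qquad M=\partial_t+Y .
$$
On each slice $t=\mathrm{const}$, the field $L$ generates the magnetic
flow of $(\Lambda,\Omega)$.

\begin{lemma}
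$[M,L]=-2u_tL$.
\end{lemma}

\begin{proof}
By \eqref{frame},
\begin{align*}
[M,L]&=[\partial_t,X]+[Y,X]-\bigl(u_{tt}+Y(u_t)\bigr)V-u_t[Y,V]\\
     &=-2u_tX+\bigl(e^{-2u}\Delta u-u_{tt}\bigr)V\\
     &=-2u_tL+\bigl(e^{-2u}\Delta u-u_{tt}-2u_t^2\bigr)V .
\end{align*}
The last coefficient equals
$(\Delta\log\Lambda-\Lambda_{tt})/(2\Lambda)=0$.
\end{proof}

On the slice $t=0$ the integral \eqref{F0} reads
$$
F_0=\tfrac12\Lambda_0\cos2\varphi+\tfrac12(\Lambda_2-\Lambda_1).
$$
Since $Mt=1$ and $\T^3$ is compact, every trajectory of $M$ meets every
slice exactly once. Hence $F_0$ extends uniquely to a real analytic
function $F$ on $\T^3\times(-\varepsilon,\varepsilon)$ with $MF=0$.

\begin{lemma}
The function $F$ satisfies $LF=0$ and has the form stated in {\rm (a)}.
\end{lemma}

\begin{proof}
By Lemma 1, $M(LF)=-2u_t\,LF$. This is a linear homogeneous ODE along
each trajectory of $M$, and $LF=0$ at $t=0$. So $LF\equiv0$.

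It follows that $F$ is annihilated by
$$
M-iL=\partial_t+iu_t\partial_\varphi
+e^{-u-i\varphi}\bigl(\partial_y-i\partial_x
-(u_x+iu_y)\partial_\varphi\bigr),
$$
an operator which contains $e^{-i\varphi}$ but not $e^{i\varphi}$. For
the Fourier series $F=\sum a_k(x,y,t)e^{ik\varphi}$ this means
\begin{equation}\label{rec}
\partial_ta_k=ku_t\,a_k
-e^{-u}\bigl(\partial_y-i\partial_x+(k+1)(u_y-iu_x)\bigr)a_{k+1}.
\end{equation}
At $t=0$ all $a_k$ with $k\ge3$ vanish identically in $x,y$. If the
same holds for their $t$-derivatives up to order $m$, then
differentiating \eqref{rec} $m$ times in $t$ gives it for order $m+1$.
The $a_k$ are analytic in $t$, so $a_k\equiv0$ for $k\ge3$. As $F$ is
real, also $a_{-k}=\bar a_k\equiv0$ for $k\ge3$.

For $k=2$ equation \eqref{rec} now says $\partial_t(a_2/\Lambda)=0$,
so $a_2=\Lambda/4$. Therefore
$$
F=\tfrac12(p_1^2-p_2^2)
+2\,\mathrm{Re}\bigl(e^{-u}a_1(p_1+ip_2)\bigr)+a_0 ,
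$$
as required.
\end{proof}

This proves (a). Note that $F_\varphi$ has at most four zeros on each
circle of the energy level, so $F$ and $H$ are independent almost
everywhere on this level.

We turn to (b), and suppose first that neither $\Lambda_1$ nor
$\Lambda_2$ is constant. By \eqref{cauchy},
$$
\Lambda=\Lambda_0+\tfrac12t^2\Delta\log\Lambda_0+O(t^3),\qquad
\Omega=\tfrac12t\,\Delta\log\Lambda_0+O(t^2).
$$
A non-constant function on the torus is not harmonic. Hence
$\Omega\not\equiv0$ for small $t\neq0$.

Any two systems of conformal coordinates on the covering plane differ
by a similarity. If the metric is Liouville in coordinates
$(\xi,\eta)$, then $\Lambda_{\xi\eta}=0$, and this is a non-trivial
linear relation with constant coefficients between
$\Lambda_{xx}-\Lambda_{yy}$ and $\Lambda_{xy}$. But as $t\to0$ we
have, uniformly on $\T^2$,
$$
\Lambda_{xx}-\Lambda_{yy}\to\Lambda_1''(x)-\Lambda_2''(y),\qquad
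2t^{-2}\Lambda_{xy}\to(\Delta\log\Lambda_0)_{xy}
=-\Delta\frac{\Lambda_1'\Lambda_2'}{\Lambda_0^2}.
$$
The first limit is non-zero, since its mean in $y$ is $\Lambda_1''$.
The second is non-zero, since $\Lambda_1'\Lambda_2'/\Lambda_0^2$
vanishes somewhere but not everywhere, and so is not harmonic.
Integration by parts in $x$ and $y$ shows that the two limits are
orthogonal in $L^2(\T^2)$. Thus $\Lambda_{xx}-\Lambda_{yy}$ and
$\Lambda_{xy}$ are linearly independent for small $t\ne0$, and (b)
holds after decreasing $\varepsilon$.

If $\Lambda_1$ or $\Lambda_2$ is constant, apply the construction to
$\Lambda_0+s(\cos2\pi x+\cos2\pi y)$, treating $s$ as one more
variable in \eqref{cauchy}. Then $\Lambda,\Omega,F$ are also analytic
in $s$ near $0$. Let $D(s,t)$ be the $L^2$ Gram determinant of
$\Lambda_{xx}-\Lambda_{yy}$ and $\Lambda_{xy}$, multiplied by
$\|\Omega\|^2_{L^2}$. Property (b) holds wherever $D\neq0$. The
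function $D$ is analytic, and $D\not\equiv0$ by the previous case. So
there is a constant $c$ with $D(ct,t)\ne0$ for all small $t\ne0$, and
we take the family $s=ct$. This finishes the proof of Theorem 1.

\section{\large Linear integrals and trajectories of the deformed flows}

The following complement is not needed for Theorem 1. Its first part
shows that the degree of $F$ cannot be lowered.

\begin{theorem}
For $t\ne0$, the flow constructed in Section 3 has no non-constant
smooth integral of degree at most one in momenta on $\{H=\frac12\}$.
If neither $\Lambda_1$ nor $\Lambda_2$ is constant, then on this level
it is analytically orbit equivalent to the geodesic flow of
$\Lambda_0(dx^2+dy^2)$.
\end{theorem}

\begin{proof}
Let $L(c_1p_1+c_2p_2+c_0)=0$, where $c_j=c_j(x,y)$. The part of this
equation which is even under $\varphi\mapsto\varphi+\pi$ is
$X(c_1p_1+c_2p_2)=0$. It says that $c_1\partial_x+c_2\partial_y$ is a
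Killing field. In particular this field is conformal, so $c_1+ic_2$ is
holomorphic on the torus and therefore constant. If the constant were
non-zero, $\Lambda$ would depend on only one linear coordinate, and
the metric would be Liouville, contrary to (b). So $c_1=c_2=0$, and
then $Xc_0=0$ forces $c_0$ to be constant.

By Lemma 1 the flow of $M$ preserves the oriented line field spanned
by $L$. Its time $t$ map, from the slice $0$ to the slice $t$, is the
required equivalence.
\end{proof}

\renewcommand{\refname}{\large References}
\end{document}
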